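# A short proof of sharp smooth approximation for $(p,q)$-growth energies with $p>n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hästö and Ok recently proved that smooth functions are dense for energies with $(p,q)$-growth and $\alpha$-Hölder dependence on $x$ in the sharp range $n<p\le q\le p+\alpha\frac{p-1}{n-1}$. We give a short, self-contained proof. We keep only those levels of a function that carry $p$-energy at most $k$ per unit height. On every ball, the $p$-energy of the resulting function is at most $k$ times its oscillation. Morrey's inequality then gives the sharp exponent in one line.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$. Let $F:\Omega\times[0,\infty)\to[0,\infty)$ be such that $x\mapsto F(x,|w(x)|)$ is measurable whenever $w$ is. We assume that there is $L\ge1$ such that, for all $x,y\in\Omega$ outside a null set and all $t\ge0$:

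- **(F1)** $F(x,\cdot)$ is nondecreasing and $F(x,2t)\le LF(x,t)$;
- **(F2)** $F(x,\lambda t)\le L\lambda F(x,t)$ for $0\le\lambda\le1$;
- **(F3)** $t^p\le L(1+F(x,t))$ and $F(x,t)\le L(1+t^q)$;
- **(F4)** $F(x,t)\le F(y,t)+L|x-y|^\alpha(1+t^q)$.

Neither convexity nor continuity of $F(x,\cdot)$ is assumed. The model is the double phase integrand $t^p+a(x)t^q$, with $a\ge 0$ bounded and $\alpha$-Hölder continuous. We write
$$\mathcal F(u)=\int_\Omega F(x,|\nabla u|)\,dx .$$

**Theorem 1** (Hästö–Ok [8]). *Assume (F1)–(F4), with $0<\alpha\le1$ and*
$$n<p\le q\le p+\alpha\,\frac{p-1}{n-1}.$$
*For every $u\in W^{1,p}_0(\Omega)$ with $\mathcal F(u)<\infty$ there are $v_k\in C_c^\infty(\Omega)$ such that*
$$\|u-v_k\|_{W^{1,p}(\Omega)}+\mathcal F(u-v_k)\to0 .$$
*If $q=p$, then (F4) is not needed.*

The hypotheses of [8] imply (F1)–(F4). Indeed, a generalized weak $\Phi$-function satisfying $(\mathrm{aDec})_q$ satisfies (F1) and (F2), while (F3) and (F4) restate [8, (1.2)]. Since $W_0^{1,p}(\mathbb R^n)=W^{1,p}(\mathbb R^n)$, the case $\Omega=\mathbb R^n$ gives the main theorem [8, Theorem 1.5], including the endpoint. The remaining assertions give [8, Remark 1.6].

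### Previous results

Zhikov [10] and Esposito, Leonetti and Mingione [5] showed that smooth approximation can fail for double phase energies. Balci, Diening and Surnachev [1] constructed counterexamples whenever $q>p+\alpha\max\{1,\frac{p-1}{n-1}\}$, so the range in Theorem 1 is sharp.

On the positive side, Baroni, Colombo and Mingione [2] showed that a priori Hölder continuity permits a larger gap $q-p$. Bulíček, Gwiazda and Skrzeczkowski [4] proved density for $q\le p+\alpha\max\{1,\frac pn\}$. Hästö and Ok settled the remaining range, and theirs is the only earlier proof of Theorem 1 that I know.

Following an idea of Giacomini and Trebeschi [7], they delete a small set of values from the range of $u$ and then mollify. To find these values, they take a superlevel set of a fractional maximal function of $|\nabla u|^p$, choose stopping radii, extract a Vitali covering, and estimate its image under $u$. They prove Hölder continuity of the modified function by a case analysis along segments. They control the deleted energy with the Sobolev coarea formula. Their mollification step uses convex minorants obtained by double Legendre transformation.

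### What is new

The contribution of this note is the proof. We choose the values directly in the range of $u$, as a sublevel set of a single function $h\in L^1(\mathbb R)$, the $p$-energy of $u$ per unit height. The resulting functions $u_k$ satisfy
$$\int_B|\nabla u_k|^p\,dx\le k\operatorname*{osc}_B u_k\qquad\text{for every ball }B. \tag{1}$$
This replaces the whole geometric construction. There is no maximal function, stopping radius, covering, image estimate or coarea formula. The same choice of values gives compact support. In the mollification step, an elementary averaging inequality replaces the convex minorants. No result of [8], or of the theory of generalized Orlicz spaces, is used.

Several ideas are borrowed. Deleting values comes from [7, 8], and freezing $x$ at the scale of the mollifier is standard [2, 4, 5, 10]. An inequality of the form (1) is combined with Morrey's inequality in [8, Proposition 5.1]. There it is obtained for subsolutions, from the differential inequality and the density theorem. Our observation is that *every* function in $W^{1,p}(\mathbb R^n)$, $p>n$, satisfies (1) once a small set of levels is deleted.

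Sections 2 and 3 contain the complete proof of Theorem 1. Section 4 recovers two further results of [8].

### Standard facts

Besides basic measure theory and the basic properties of mollifiers, we use two textbook facts.

*The $C^1$ chain rule* [6, Theorem 4.4]. If $w\in W^{1,p}(\mathbb R^n)$ and $T\in C^1(\mathbb R)$, with $T'$ bounded and $T(0)=0$, then $T(w)\in W^{1,p}(\mathbb R^n)$ and $\nabla T(w)=T'(w)\nabla w$.

*Morrey's inequality* [6, Theorem 4.10]. If $n<p<\infty$, every $w\in W^{1,p}(\mathbb R^n)$ has a continuous representative, which we always use. For every ball $B$ of radius $r$,
$$\operatorname*{osc}_B w:=\sup_Bw-\inf_Bw\le c\,r\Big(r^{-n}\int_B|\nabla w|^p\,dx\Big)^{1/p},\qquad c=c(n,p). \tag{2}$$
In particular, convergence in $W^{1,p}(\mathbb R^n)$ implies uniform convergence.

## 2. Keeping the levels of bounded energy

In this section $1\le n<p<\infty$ and $u\in W^{1,p}(\mathbb R^n)$. For a Borel set $E\subset\mathbb R$, put
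$$u_E(x)=\int_0^{u(x)}\chi_E(s)\,ds .$$
Clearly $|u_E|\le|u|$. We need the following classical form of the chain rule, and include its proof.

**Lemma 2.** *We have $u_E\in W^{1,p}(\mathbb R^n)$ and $\nabla u_E=\chi_E(u)\nabla u$.*

*Proof.* Fix $\varphi\in C_c^\infty(\mathbb R^n)$. By the $C^1$ chain rule, the identity
$$\int\Big(\int_0^{u(x)}\theta(s)\,ds\Big)\nabla\varphi\,dx=-\int\varphi\,\theta(u)\nabla u\,dx$$
holds for bounded continuous $\theta$. By dominated convergence, it is preserved under uniformly bounded pointwise limits of $\theta$. Hence it holds for all bounded Borel functions $\theta$. Take $\theta=\chi_E$. ∎

The next proposition is the main step.

**Proposition 3.** *There are $u_k\in W^{1,p}(\mathbb R^n)$, $k\in\mathbb N$, with the following properties.*

(a) *$|u_k|\le|u|$, $\operatorname{supp}u_k\subset\{|u|\ge1/k\}$, and $u_k\to u$ uniformly.*

(b) *$\nabla u_k=\chi_{\mathbb R^n\setminus A_k}\nabla u$, where the sets $A_k\subset\{\nabla u\ne0\}$ decrease to a null set.*

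(c) *For every ball $B$ of radius $r$,*
$$\Big(r^{-n}\int_B|\nabla u_k|^p\,dx\Big)^{1/p}\le (ck)^{\frac1{p-1}}\;r^{-\frac{n-1}{p-1}} .$$

*Proof.* Consider the finite Borel measure on $\mathbb R$ given by
$$\mu(E)=\int_{\{u\in E\}}|\nabla u|^p\,dx=\int_{\mathbb R^n}|\nabla u_E|^p\,dx .$$
If $|E|=0$, then $u_E\equiv0$, so $\mu(E)=0$. By the Radon–Nikodym theorem, $d\mu=h\,ds$ for an integrable Borel function $h:\mathbb R\to[0,\infty)$. Define
$$E_k=\{s\in\mathbb R:\ h(s)\le k,\ |s|\ge1/k\},\qquad u_k=u_{E_k}.$$

(a) The first two assertions are immediate. By Chebyshev's inequality,
$$|u-u_k|\le|\mathbb R\setminus E_k|\le(\|h\|_{L^1}+2)/k .$$

(b) Apply Lemma 2 and take $A_k=\{u\notin E_k,\ \nabla u\ne0\}$. The sets $E_k$ increase to $\mathbb R\setminus\{0\}$, so the $A_k$ decrease to $\{u=0,\ \nabla u\ne0\}$. This set is null because $\mu(\{0\})=0$.

(c) Since $u$ is continuous, $I=u(B)$ is an interval. By the definition of $u_k$, we have $\operatorname{osc}_Bu_k=|I\cap E_k|$. Hence
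$$\int_B|\nabla u_k|^p\,dx\le\mu(I\cap E_k)\le k\,|I\cap E_k|=k\operatorname*{osc}_Bu_k ,$$
which is (1). Let $m$ be the left-hand side of (c). By (1) and (2),
$$r^nm^p\le ck\,r\,m,\qquad\text{so}\qquad m^{p-1}\le ck\,r^{1-n}. \qquad ∎$$

The absolute continuity of $\mu$ is classical. See Serrin and Varberg [9] for functions of one variable, and the scalar energy image density property of Bouleau and Hirsch [3, Chapter I].

## 3. Proof of Theorem 1

By (F2) and (F1), for a.e. $x$ and all $s,t\ge0$,
$$\lim_{\tau\to0}F(x,\tau)=F(x,0)=0,\qquad F(x,s+t)\le L\big(F(x,s)+F(x,t)\big). \tag{3}$$

**Step 1: Deleting levels.** Extend $u$ by zero to $\mathbb R^n$, and let $u_k$ be as in Proposition 3. Since $u$ is a uniform limit of functions in $C_c^\infty(\Omega)$, the set $\{|u|\ge1/k\}$ is a compact subset of $\Omega$. Thus $u_k$ has compact support in $\Omega$. By (a), (b) and dominated convergence,
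$$\mathcal F(u_k)\le\mathcal F(u),\qquad \|u-u_k\|_{W^{1,p}}+\mathcal F(u-u_k)\to0 .$$
By (3), it therefore suffices to approximate $v=u_k$ for one fixed $k$.

**Step 2: A pointwise bound for the mollifications.** Let $\eta_r=r^{-n}\eta(\cdot/r)$ be a standard nonnegative mollifier supported in $B_r(0)$. Put $v_r=\eta_r*v$ and $f=F(\cdot,|\nabla v|)$. Extended by zero, $f$ belongs to $L^1(\mathbb R^n)$.

Fix a bounded open set $U$ with $\operatorname{supp}v\subset U$ and $\overline U\subset\Omega$. Take $r\le1$ so small that $v_r\in C_c^\infty(U)$ and $B_r(x)\subset\Omega$ for all $x\in U$. Below, $C$ may depend on $k$, but not on $r$, $x$ or $y$. We claim that
$$F(x,|\nabla v_r(x)|)\le C\big(1+(\eta_r*f)(x)\big)\qquad\text{for a.e. }x\in U. \tag{4}$$

Fix $x$. Let $\nu$ be the probability measure $\eta_r(x-y)\,dy$, and put
$$t=\tfrac12\int|\nabla v|\,d\nu .$$
Then $|\nabla v_r(x)|\le2t$. By (F1) it suffices to bound $F(x,t)$, and we may assume $t>0$.

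Hölder's inequality and (c) give $t\le Cr^{-\frac{n-1}{p-1}}$. By assumption $0\le(q-p)\frac{n-1}{p-1}\le\alpha$, so $r^\alpha t^{q-p}\le C$. Thus (F4) and (F3) yield
$$F(x,t)\le F(y,t)+C(1+t^p)\le C\big(1+F(y,t)\big)\qquad\text{for a.e. }y\in B_r(x). \tag{5}$$
If $q=p$, then (5) follows from (F3) alone.

Let $S=\{y\in B_r(x):|\nabla v(y)|\ge t\}$. The complement of $S$ contributes at most $t$ to $\int|\nabla v|\,d\nu=2t$. Therefore
$$1\le\int_S\frac{|\nabla v|}{t}\,d\nu\le2 .$$
For a.e. $y\in S$, (F2) with $\lambda=t/|\nabla v(y)|$ gives $F(y,t)\,|\nabla v(y)|/t\le Lf(y)$. Multiplying (5) by $|\nabla v(y)|/t$ and integrating over $S$, we obtain
$$F(x,t)\le C\int_S\big(1+F(y,t)\big)\frac{|\nabla v(y)|}{t}\,d\nu(y)\le C\Big(2+L\int f\,d\nu\Big).$$
This proves (4).

**Step 3: Passing to the limit.** As $r\to0$, we have $v_r\to v$ in $W^{1,p}$, $\nabla v_r\to\nabla v$ a.e., and $\eta_r*f\to f$ in $L^1$. Choose $r_j\to0$ with $\sum_j\|\eta_{r_j}*f-f\|_{L^1}<\infty$. Then $G=\sup_j\eta_{r_j}*f$ is integrable.

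By (3) and (4), the functions $F(\cdot,|\nabla v-\nabla v_{r_j}|)$ tend to zero a.e. and are bounded by the integrable function $C(1+f+G)\chi_U$. Dominated convergence gives $\mathcal F(v-v_{r_j})\to0$. This proves Theorem 1. ∎

## 4. Two consequences

### Hölder approximation

The proof above did not pass through Hölder continuity of $u_k$. However, (c) and (2) immediately give
$$\operatorname*{osc}_{B_r}u_k\le c\,(ck)^{\frac1{p-1}}\,r^{\frac{p-n}{p-1}} .$$
Thus $u_k\in C^{0,\frac{p-n}{p-1}}(\mathbb R^n)$, for every $n\ge1$. If $u$ has compact support, then $|A_1|<\infty$, so $|A_k|\to0$. Together with (a), (b) and the support statement in Step 1, this recovers all of [8, Lemma 1.1].

### Absence of the Lavrentiev gap

For completeness we also deduce [8, Theorem 1.7]. The local contraction used to handle jumps of $F(x,\cdot)$ is the idea of Hästö and Ok.

**Corollary 4.** *Under the assumptions of Theorem 1, let $\Omega$ be bounded and $g\in W^{1,q}(\Omega)$. Then*
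$$\inf_{g+W_0^{1,p}(\Omega)}\mathcal F=\inf_{g+W_0^{1,q}(\Omega)}\mathcal F=\inf_{g+C_c^\infty(\Omega)}\mathcal F .$$

*Proof.* Let $J$ be the last infimum. Since the three classes are nested, it suffices to show that $J\le\mathcal F(u)$ for every $u\in g+W^{1,p}_0(\Omega)$ of finite energy.

Put $F^+(x,t)=\lim_{s\downarrow t}F(x,s)$. By (F1) and (3), $F\le F^+\le LF$. We first show that
$$J\le\int_\Omega F^+(x,|\nabla w|)\,dx\qquad\text{if } w\in g+W_0^{1,p}(\Omega)\text{ and }\mathcal F(w)<\infty. \tag{6}$$
By (F3) and (3), $\mathcal F(w-g)<\infty$. Apply Theorem 1 to $w-g$ and pass to a subsequence. This gives $w_j\in g+C_c^\infty(\Omega)$ with $\nabla w_j\to\nabla w$ a.e. and $\sum_j\mathcal F(w_j-w)<\infty$. By (3), the functions $F(\cdot,|\nabla w_j|)$ have a common integrable majorant. Their upper limit is at most $F^+(\cdot,|\nabla w|)$ a.e., so the reverse Fatou lemma gives (6).

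Now let $V\Subset\Omega$ be open. Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $V$. Since $p>n$, the function $u$ is locally bounded, so $M=\|u\nabla\zeta\|_\infty<\infty$. For $0<\delta<1$, put
$$w=(1-\delta\zeta)u\in g+W_0^{1,p}(\Omega).$$
Then $|\nabla w|\le|\nabla u|+\delta M$, so (3), (F2) and (F3) give
$$F^+(x,|\nabla w|)\le L^2F(x,|\nabla u|)+L^4\delta(1+M^q).$$
On $V$ we have $|\nabla w|=(1-\delta)|\nabla u|$, and hence $F^+(x,|\nabla w|)\le F(x,|\nabla u|)$. By (6),
$$J\le\mathcal F(u)+L^2\int_{\Omega\setminus V}F(x,|\nabla u|)\,dx+L^4\delta(1+M^q)|\Omega| .$$
Let $\delta\to0$, and then let $V$ exhaust $\Omega$. ∎
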